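# On the stability and error rate of adaptive multiple importance sampling with randomized quasi-Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive multiple importance sampling (AMIS) fits a $t$ proposal to the weighted mean and covariance of all earlier samples and recomputes every weight after each stage. A narrow proposal erases the weights of the points it covers, which can make the next proposal narrower still, and nothing in the algorithm bounds the covariance from below. Cornuet, Marin, Mira and Robert (2012) left the convergence of their method open and asked for growth rates of the batch sizes that guarantee it. We give such rates, without adding a projection, a ridge or a defensive component. For a large class of targets and any starting proposal, we prove that the proposal parameters converge almost surely if the batch sizes grow at least like a fixed power of the stage number. Doubling is always enough. The estimator is then strongly consistent for every integrable function, and it is asymptotically normal under independent sampling. With scrambled nets and smooth integrands its error is almost surely $O(n^{-1})$, where $n$ is the total sample size. For arbitrary batch sizes we prove convergence with probability at least $1-O(N_0^{-1})$, where $N_0$ is the size of the first batch.

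## 1. Introduction

Many tasks in Bayesian computation amount to integrating against a density known up to a constant. Importance sampling (IS) does this well only with a good proposal, so the proposal is often learned during the run. The AMIS algorithm of Cornuet et al. [2] reuses every evaluation of the target. After each stage it weights all points against the mixture of all proposals used so far, in the manner of Veach and Guibas [17] and Owen and Zhou [16]. In the basic version, the weighted mean and covariance then define the next $t$ proposal.

Cornuet et al. proved convergence when the number of stages is fixed and only the last batch grows. Their concluding section leaves the general question open and points to growth rates for the batch sizes as the way forward. Marin et al. [10] proved consistency for a modified algorithm, which learns from the latest batch alone and uses mixture weights only in its output. The limit theorems of Douc et al. [4] and Delyon and Portier [3] concern schemes in which later proposals do not reweight old points. Herold et al. [8] analyze a streaming variant that has a floor in the denominator of the weights.

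Randomized quasi-Monte Carlo (RQMC) can make IS converge faster. He, Zheng and Wang [7] and Ouyang et al. [11] established rates for fixed proposals. Chen et al. [1] obtained a root mean squared error (RMSE) of $O(\bar N^{-1+\epsilon})$ for the modified algorithm of [10], where $\bar N$ is the mean batch size. They assume a positive lower bound on the proposal densities that is uniform in the parameter. We know of no RQMC rate for the original algorithm.

In this paper we ask whether the original algorithm can collapse. The weight of a point depends on proposals chosen after the point was seen. If a few points dominate, the next proposal is concentrated near their affine span and drives their weights almost to zero. The covariance may then shrink again. Degenerate covariances are observed in adaptive IS [5], and Vihola [18] raised the corresponding question for the adaptive Metropolis algorithm. We prove that collapse has probability zero when the batch sizes grow fast enough, and we derive error rates.

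Our use of a variance bound follows [7], which builds on Owen [15]. There, the region where the integrand is singular is cut away, and the resulting error is controlled by the fact that the scrambled net variance is at most a constant times the Monte Carlo (MC) variance. That paper also shows how a $t$ proposal keeps the likelihood ratio regular. In our problem the analogous region is a union of thin slabs, one for each stage. Outside the slabs, all the $t$ proposals are nearly constant on small cells, however degenerate their scale matrices are. The variance bound shows that these cells receive their share of points. Each batch therefore supports the covariance for polynomially many later stages, which is long enough to prevent collapse.

Section 2 describes the sampling schemes and the algorithm. Section 3 states the stability theorem and derives its consequences. Section 4 gives the rates for scrambled nets, Section 5 treats two standard targets, and Section 6 lists what remains open. The Appendix contains the proof of the stability theorem.

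## 2. Preliminaries

Let $\gamma>0$ be integrable on $\mathbb R^d$. We wish to estimate
$$I(f)=\int f(x)\gamma(x)\,dx\qquad\text{and}\qquad \pi(f)=I(f)/I(1).$$
We also write $\pi$ for the density $\gamma/I(1)$, and we put $\langle x\rangle=(1+|x|^2)^{1/2}$. Fix $\nu>0$. For $\theta=(\mu,\Sigma)$ with $\Sigma$ positive definite, the multivariate $t$ density is
$$q_\theta(x)\propto(\det\Sigma)^{-1/2}\bigl(1+(x-\mu)^T\Sigma^{-1}(x-\mu)/\nu\bigr)^{-(\nu+d)/2}.$$

### 2.1. Monte Carlo and quasi-Monte Carlo batches

Stage $k\ge0$ uses a deterministic number $N_k$ of points $Z_{k,1},\dots,Z_{k,N_k}$, each with density $q_{(0,I_d)}$. Different batches are independent. We require a constant $\Gamma$ such that
$$\operatorname{Var}\Bigl(\sum_i g(Z_{k,i})\Bigr)\le\Gamma N_k\,\mathbb E\,|g(Z_{k,1})|^2\tag{2.1}$$
for all $k$ and all square integrable $g$. Independent sampling satisfies (2.1) with $\Gamma=1$.

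For RQMC, fix a base $b\ge2$ and a quality parameter $t$. Let $u_{k,1},\dots,u_{k,N_k}$ be a $(t,m_k,d)$-net with $N_k=b^{m_k}$, randomized by nested uniform scrambling. Each point is uniform on the unit cube, and the scrambled set is a $(t,m_k,d)$-net with probability one [12]. For every square integrable integrand, the variance is at most $\Gamma=b^t\bigl(\frac{b+1}{b-1}\bigr)^d$ times the MC variance [14].

We set $Z_{k,i}=\tau(u_{k,i})$, where $z=\tau(u)$ is defined recursively by
$$z_j=w_j\Bigl(\frac{\nu+z_1^2+\dots+z_{j-1}^2}{\nu+j-1}\Bigr)^{1/2}.\tag{2.2}$$
Here $w_j$ is the $u_j$-quantile of the univariate $t$ law with $\nu+j-1$ degrees of freedom. This is inversion of the successive conditional laws of $q_{(0,I_d)}$ [9], so (2.1) holds.

### 2.2. The AMIS algorithm

Choose any $\theta_0$ and any $\kappa>0$. Given $\theta_k=(\mu_k,\Sigma_k)$, let $L_k$ be the Cholesky factor of $\Sigma_k$, and put $X_{k,i}=\mu_k+L_kZ_{k,i}$ and $q_k=q_{\theta_k}$. After stage $T$, form
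$$n_T=\sum_{k\le T}N_k,\qquad S_T=\sum_{k\le T}N_kq_k,\qquad \rho_T=\sum_{k\le T}\sum_i\frac{\gamma(X_{k,i})}{S_T(X_{k,i})}\,\delta_{X_{k,i}}.$$
The estimators are
$$\hat I_T(f)=\int f\,d\rho_T,\qquad \hat R_T(f)=\hat I_T(f)/\hat I_T(1),$$
and the update is
$$\mu_{T+1}=\hat R_T(x),\qquad \Sigma_{T+1}=\kappa\hat C_T,\qquad \hat C_T=\hat R_T(xx^T)-\mu_{T+1}\mu_{T+1}^T.\tag{2.3}$$
With $\nu=3$ and $\kappa=1$ this is the basic algorithm of [2, Section 3], started from a $t$ proposal.

We assume that the first batch is almost surely not contained in a hyperplane. For independent sampling this only requires $N_0>d$. Every $\Sigma_k$ is then positive definite. The intended limit is $\theta_*=(\pi(x),\kappa\operatorname{Cov}_\pi)$, and we write $q_*=q_{\theta_*}$.

Throughout, $C$ denotes constants that depend only on $d$ and $\nu$. Constants $c$ may depend on the other fixed quantities, but not on the stage number or the batch sizes.

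## 3. Main results

We work with the following class of targets.

**Assumption 3.1.** We have $\gamma=e^{-U}$, where $U$ is continuously differentiable and, for some $K,\alpha>0$ and $\beta\ge0$,
$$U(x)\ge|x|^\alpha/K-K,\qquad|\nabla U(x)|\le K\langle x\rangle^\beta .$$

Put $p=(\beta+1)/\alpha$. The two bounds force $p\ge1$. Neither convexity nor unimodality is required.

**Theorem 3.2.** *Let Assumption 3.1 hold. There is an exponent $A=A(d,\nu,p)$ with the following property. If $N_1\le N_2\le\cdots$ and $N_k\ge k^A$ for all large $k$, then $\theta_k\to\theta_*$ almost surely.*

The theorem covers every $\theta_0$ and every sampling scheme satisfying (2.1). Its proof is in the Appendix. We have not optimized $A$, and the value obtained is large. A schedule that grows faster than every polynomial, such as $N_k=2^k$, works for all targets satisfying Assumption 3.1 and requires no knowledge of $A$.

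### 3.1. Auxiliary error bounds

The two lemmas of this subsection control the error while the parameters are bounded. They use standard Fourier and martingale arguments. The Appendix needs the first one with explicit polynomial dependence on the bound.

For $B\ge2$ let
$$\Theta_B=\{(\mu,\Sigma):|\mu|\le B,\ B^{-1}I_d\preceq\Sigma\preceq BI_d\}.$$
Let $E_{B,T}$ be the event that $\theta_0,\dots,\theta_T\in\Theta_B$, and let $E_B=\bigcap_TE_{B,T}$. Define the random signed measure
$$D_T(g)=\sum_{k\le T}\Bigl(\sum_ig(X_{k,i})-N_k\int gq_k\Bigr).$$
Let $D_T^B$ be the same sum restricted to the stages with $\theta_k\in\Theta_B$.

Put $\omega(x)=\langle x\rangle^{\nu+2d+1}$ and $e_\xi(x)=e^{\mathrm i\xi\cdot x}$. Let $\mathcal F$ be the class of $f$ with $\|f\|:=\|f\gamma\omega\|_{L^2(\mathbb R^d)}<\infty$. Under Assumption 3.1 it contains every measurable function of polynomial growth. For $f\in\mathcal F$ set
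$$W_T^B(f)=\int\langle\xi\rangle^{-2d-2}\,\bigl|D_T^B(f\gamma\omega e_\xi)\bigr|\,d\xi .$$

**Lemma 3.3.** *Let $f\in\mathcal F$.*

(i) *On $E_{B,T}$ we have $n_T|\hat I_T(f)-I(f)|\le B^CW_T^B(f)$.*

(ii) *$W_T^B(f)$ is a submartingale, and $\mathbb E[W_T^B(f)^2]\le B^C\Gamma\|f\|^2n_T$.*

(iii) *On $E_B\cap\{\theta_k\to\theta_*\}$ there are numbers $\varepsilon_T\to0$ such that*
$$\bigl|n_T(\hat I_T(f)-I(f))-D_T(f\gamma/q_*)\bigr|\le\varepsilon_TW_T^B(f).$$

*Proof.* Each derivative of the standard $t$ density is bounded by a multiple of that density. Hence, for $\theta\in\Theta_B$ and multi-indices $|s|\le2d+2$,
$$B^{-C}\langle x\rangle^{-\nu-d}\le q_\theta(x)\le B^C\langle x\rangle^{-\nu-d},\qquad|\partial^sq_\theta|\le B^Cq_\theta .\tag{3.1}$$
These inequalities pass to mixtures. On $E_{B,T}$ they therefore hold for $\bar q_T=S_T/n_T$, and the function $g_T=1/(\omega\bar q_T)$ satisfies $|\partial^sg_T|\le B^C\langle x\rangle^{-d-1}$. It follows that $g_T=\int\hat g_T(\xi)e_\xi\,d\xi$, with
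$$|\hat g_T(\xi)|\le\langle\xi\rangle^{-2d-2}\,\|(1-\Delta)^{d+1}g_T\|_{L^1}\le B^C\langle\xi\rangle^{-2d-2}.$$
Since $\sum_{k\le T}N_k\int(f\gamma/S_T)q_k=I(f)$, Fubini's theorem gives the pathwise identity
$$n_T(\hat I_T(f)-I(f))=D_T(f\gamma\omega g_T)=\int\hat g_T(\xi)\,D_T(f\gamma\omega e_\xi)\,d\xi .$$
This proves (i).

For fixed $\xi$, the process $D_T^B(f\gamma\omega e_\xi)$ is a martingale. By (2.1) and (3.1), its second moment is at most $B^C\Gamma\|f\|^2n_T$. Minkowski's inequality gives (ii).

For (iii), apply the same representation to $g_T-1/(\omega q_*)$. The derivatives of this function tend to zero pointwise and are bounded by $B^C\langle x\rangle^{-d-1}$. Dominated convergence completes the proof. ∎

By (i) and (ii), there is $C_0=C_0(d,\nu)\ge1$ such that
$$\mathbb E\bigl[(\hat I_T(f)-I(f))^2\,1_{E_{B,T}}\bigr]\le B^{C_0}\Gamma\|f\|^2/n_T.\tag{3.2}$$
Doob's inequality, applied on the blocks $\{T:2^jn\le n_T<2^{j+1}n\}$ for $j\ge0$, also gives
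$$\mathbb P\Bigl(\sup_{T:\,n_T\ge n}W_T^B(f)/n_T>\varepsilon\Bigr)\le\frac{B^C\Gamma\|f\|^2}{\varepsilon^2n}.\tag{3.3}$$

**Lemma 3.4.** *If $f\in L^1(\pi)$, then $\hat I_T(f)\to I(f)$ almost surely on $E_B$.*

*Proof.* For $f\in\mathcal F$ this follows from Lemma 3.3(i) and (3.3). In general, truncation gives $f=f_1+f_2$ with $f_1\in\mathcal F$ and $\delta=I(|f_2|)$ as small as we please. Put $Y=|f_2|\gamma\langle x\rangle^{\nu+d}$. On $E_B$, (3.1) gives
$$|\hat I_T(f_2)|\le B^Cn_T^{-1}\sum_{k\le T}\sum_iY(X_{k,i}).$$

Consider only the stages with $\theta_k\in\Theta_B$, and put $Y_k=Y1\{Y\le n_k\}$. We have $\sum_kN_k1\{n_k<Y\}\le Y$. So the expected number of points with $Y(X_{k,i})>n_k$ is at most $B^C\delta$, and there are only finitely many such points.

We also have $\sum_{k:\,n_k\ge Y}N_k/n_k^2\le2/Y$. By (2.1), the martingale
$$\sum_kn_k^{-1}\Bigl(\sum_iY_k(X_{k,i})-N_k\int Y_kq_k\Bigr)$$
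has variance at most $2\Gamma B^C\delta$, so it converges. Since $\int Y_kq_k\le B^C\delta$, Kronecker's lemma yields $\limsup_T|\hat I_T(f_2)|\le B^C\delta$ on $E_B$. Now let $\delta\to0$. ∎

### 3.2. Growing batch sizes

**Theorem 3.5.** *Under the hypotheses of Theorem 3.2, $\hat I_T(f)\to I(f)$ and $\hat R_T(f)\to\pi(f)$ almost surely for each $f\in L^1(\pi)$. If the sampling is independent and $f\in\mathcal F$, then*
$$\sqrt{n_T}\,\bigl(\hat R_T(f)-\pi(f)\bigr)\Rightarrow N\Bigl(0,\int(f-\pi(f))^2\,\pi^2/q_*\Bigr).$$

*Proof.* By Theorem 3.2, the union of the events $E_B$ over integers $B$ has probability one. Lemma 3.4 then gives the first claim.

Put $g=(f-\pi(f))\gamma/q_*$. By Lemma 3.3(ii) and (iii),
$$\sqrt{n_T}\,\hat I_T(f-\pi(f))=D_T(g)/\sqrt{n_T}+o_P(1).$$
Choose $B$ with $\theta_*$ in the interior of $\Theta_B$. Then $D_T(g)-D_T^B(g)$ is eventually constant.

View $D_T^B(g)$ as a sum of $n_T$ martingale differences, one for each point. The function $g^2\langle x\rangle^{-\nu-d}$ is integrable, and $\int gq_*=0$. By (3.1) and dominated convergence, the conditional variances tend almost surely to $\int g^2q_*$, and the conditional Lindeberg condition holds. The martingale central limit theorem [6, Corollary 3.1] gives $D_T^B(g)/\sqrt{n_T}\Rightarrow N(0,\int g^2q_*)$. Finally, divide by $\hat I_T(1)\to I(1)$. ∎

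The limiting variance is that of IS with the proposal $q_*$ known in advance. Marin et al. [10] also proceed by comparison with that estimator.

### 3.3. Arbitrary batch sizes

Cornuet et al. use constant batches after a large first batch. The next theorem covers that choice, at the price of a small exceptional event.

**Theorem 3.6.** *Let Assumption 3.1 hold, and let the batch sizes be arbitrary. There is an event $G$ with $\mathbb P(G)\ge1-c/N_0$ such that, almost surely on $G$, $\theta_k\to\theta_*$ and $\hat R_T(f)\to\pi(f)$ for each $f\in L^1(\pi)$. For $f\in\mathcal F$,*
$$\mathbb E\bigl[(\hat R_T(f)-\pi(f))^2\,1_G\bigr]\le c/n_T.$$

*Proof.* Choose $B$ so that $\Theta_B$ contains $\theta_0$ and has $\theta_*$ in its interior. Choose $\varepsilon\in(0,I(1)/2)$ so that $\theta_{T+1}\in\Theta_B$ whenever $|\hat I_T(h)-I(h)|\le\varepsilon$ for all monomials $h$ of degree at most two.

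With the constant of Lemma 3.3(i), let $G$ be the event that $B^CW_T^B(h)\le\varepsilon n_T$ for all $T$ and all these monomials. By (3.3), $\mathbb P(G^c)\le c/N_0$. Induction on $T$ with Lemma 3.3(i) shows that $G\subset E_B$ and that $\hat I_T(1)\ge I(1)/2$ on $G$. The claims now follow from Lemma 3.4 and from (3.2) applied to $f-\pi(f)$. ∎

## 4. Scrambled nets as the sampler

In this section the batches are the scrambled nets of Section 2.1. Let $\mathcal S$ be the class of $C^d$ functions whose derivatives of orders $0,\dots,d$ decay faster than every power of $|x|$. Put
$$v_T=\sum_{k\le T}N_k^{-1}(1+\log N_k)^{d-1}.$$

**Lemma 4.1.** *Fix $B$. If $h\in\mathcal S$, then $\mathbb E|D_T^B(he_\xi)|^2\le c\langle\xi\rangle^{2d}v_T$. If $f\gamma\in\mathcal S$, then $\mathbb E[W_T^B(f)^2]\le c\,v_T$.*

*Proof.* Fix $\theta=(\mu,LL^T)\in\Theta_B$ and let $F(u)=(he_\xi)(\mu+L\tau(u))$. In (2.2) we have $|w_j|\le c|z_j|$. The derivatives of $z$ with respect to $w$ are polynomially bounded in $w$, and so is $dw_j/du_j$. Since $h\in\mathcal S$, it follows that $F$ and all its partial derivatives taken at most once in each variable are bounded by $c\langle\xi\rangle^d$, uniformly in $\theta\in\Theta_B$.

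The next step is Owen's bound [13], which we rederive to show how the constant depends on $F$. Let $P_{j,r}$ average over $b$-adic intervals of length $b^{-r}$ in coordinate $j$, and put $P_{j,-1}=0$. For $\ell\in\mathbb N_0^d$ let
$$F_\ell=\prod_j(P_{j,\ell_j}-P_{j,\ell_j-1})F.$$
These functions form an orthogonal expansion of $F$. The derivative bounds give $|F_\ell|\le c\langle\xi\rangle^db^{-|\ell|}$, where $|\ell|=\sum_j\ell_j$.

A $(t,m,d)$-net with $N=b^m$ points integrates $F_\ell$ exactly when $|\ell|\le m-t$. The sum of the other terms has squared $L^2$ norm at most $c\langle\xi\rangle^{2d}N^{-2}(1+m)^{d-1}$. Applying the variance bound of Section 2.1 to this remainder gives
$$\operatorname{Var}\Bigl(\sum_iF(u_i)\Bigr)\le c\langle\xi\rangle^{2d}N^{-1}(1+\log N)^{d-1}.$$
Adding the conditional variances of the stages proves the first claim. The second follows by Minkowski's inequality, because $f\gamma\omega\in\mathcal S$ and $\langle\xi\rangle^{-d-2}$ is integrable. ∎

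**Theorem 4.2.** *Let Assumption 3.1 hold, and let $\gamma$ and $f\gamma$ belong to $\mathcal S$.*

(i) *Under the hypotheses of Theorem 3.2, $n_T(\hat I_T(f)-I(f))$ and $n_T(\hat R_T(f)-\pi(f))$ converge almost surely to finite limits. In particular, both errors are $O(n_T^{-1})$.*

(ii) *If $N_k=N\ge2$ for all $k$, the event $G$ of Theorem 3.6 satisfies*
$$\mathbb P(G^c)\le c\,\frac{(\log N)^{d-1}}{N^3},\qquad\mathbb E\bigl[(\hat R_T(f)-\pi(f))^2\,1_G\bigr]\le c\,\frac{(\log N)^{d-1}}{(T+1)N^3}.$$
*If $f$ is also bounded, the RMSE of $\hat R_T(f)$ is $O(N^{-3/2}(\log N)^{(d-1)/2})$, uniformly in $T$.*

*Proof.* (i) Here $\sup_Tv_T<\infty$. By Lemma 4.1 and Doob's inequality, $\sup_TW_T^B(f)<\infty$ almost surely for every integer $B$. Since $f\gamma/q_*\in\mathcal S$, the martingale $D_T^B(f\gamma/q_*)$ is bounded in $L^2$ and converges. Theorem 3.2 and Lemma 3.3(iii) give the claim for $\hat I_T$. Applying it to $f-\pi(f)$ gives the claim for $\hat R_T$.

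(ii) Repeat the proof of Theorem 3.6 with Lemma 4.1 in place of Lemma 3.3(ii). On the block $2^j\le T+1<2^{j+1}$ we have $n_T\ge2^jN$ and $v_T\le c\,2^jN^{-1}(\log N)^{d-1}$. By Doob's inequality, this block contributes at most $c\,2^{-j}N^{-3}(\log N)^{d-1}$ to $\mathbb P(G^c)$. The second bound is $c\,v_T/n_T^2$. For the last claim, use $|\hat R_T(f)|\le\sup|f|$ on $G^c$. ∎

**Remark 4.3.** The rate $O(\bar N^{-1+\epsilon})$ of [1] concerns the modified algorithm, for general proposal families under regularity conditions. For $t$ proposals and the original algorithm, part (ii) raises the exponent from $1$ to $3/2$, and part (i) replaces the mean batch size by the total sample size. The limit in part (i) contains the errors of the first few batches, which AMIS never discounts.

## 5. Examples

### 5.1. Bayesian logistic regression

With a standard normal prior, predictors $a_i\in\mathbb R^d$ and responses $r_i\in\{0,1\}$, the posterior has potential
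$$U(x)=\tfrac12|x|^2+\sum_i\bigl(\log(1+e^{a_i\cdot x})-r_i\,a_i\cdot x\bigr).$$
Every summand is nonnegative and has bounded gradient, so Assumption 3.1 holds with $\alpha=2$ and $\beta=1$. All derivatives of $U$ grow at most polynomially, so $f\gamma\in\mathcal S$ for every polynomial $f$.

Consequently, AMIS with scrambled Sobol' batches of doubling size estimates the evidence and all posterior moments with almost sure error $O(n_T^{-1})$. This holds for any starting proposal and any $\nu>0$.

### 5.2. A banana-shaped target

The benchmark of [2, Section 6] has
$$U(x)=\frac{x_1^2}{2\sigma^2}+\frac12\bigl(x_2+\eta(x_1^2-\sigma^2)\bigr)^2+\frac12\sum_{j\ge3}x_j^2$$
with $\sigma,\eta>0$. It is not log-concave. However, $|x|\le c(1+U(x))$ and $|\nabla U(x)|\le c\langle x\rangle^3$, so Assumption 3.1 holds with $\alpha=1$ and $\beta=3$. Since $U$ is a polynomial, the conclusions of Section 5.1 hold here too.

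## 6. Conclusion

We have shown that AMIS with $t$ proposals does not collapse when its batch sizes grow at a sufficient polynomial rate. This supplies the growth condition sought in [2], and it leads to consistency, asymptotic normality and RQMC error rates for the original update.

Two questions remain. For constant batch sizes we have bounded the probability of failure by $c/N_0$, but we have not shown that it is zero. We also do not know the smallest exponent $A$ for which Theorem 3.2 holds.

## Appendix

We prove Theorem 3.2. Fix
$$M=\max\{4d+26,\lfloor p\rfloor+1\},\qquad H=(8d+15)M,\qquad A=4HC_0+4,$$
where $C_0$ is the constant in (3.2). Note that $A\ge3d(M+1)+2$.

We measure the degeneracy of the weighted sample by
$$\lambda_T=\min\Bigl\{\hat I_T(1),\ \inf_{|e|=1,\ s\in\mathbb R}\int(e\cdot x-s)^2\,d\rho_T\Bigr\}>0.$$
The infimum equals $\hat I_T(1)$ times the smallest eigenvalue of $\hat C_T$.

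For $l\ge1$, the update (2.3) gives $\hat R_{l-1}(|L_l^{-1}(x-\mu_l)|^2)=d/\kappa$. Hence the sample points of stages $0,\dots,l-1$ in the ellipsoid
$$|L_l^{-1}(x-\mu_l)|^2\le2d/\kappa\tag{A.1}$$
carry at least half of the total weight. Among them let $x_l$ minimize $U$, with ties broken by index. Put
$$J=J_l=l^{M+1},\qquad\mathcal P_l=x_l+J^{-1}L_l[0,1]^d .$$
The parallelepiped $\mathcal P_l$ is determined before stage $l$ is sampled. Let $\sigma_l^2$ be the smallest eigenvalue of $\Sigma_l$.

The first lemma says that batch $l$ supports the covariance up to stage $l^M$, whatever proposals follow it.

**Lemma A.1.** *Almost surely, for all large $l$ and all $T$ with $l\le T\le l^M$,*
$$\lambda_T\ge J_l^{-4d-5}\,\min(1,\sigma_l)^{d+2}\,\inf_{\mathcal P_l}\gamma .$$

*Proof.* Use the coordinates $x=x_l+J^{-1}L_lv$ with $v\in[0,1]^d$. Divide the unit cube into $J^d$ cubes of side $1/J$, and call their images cells. A cell $Q$ has volume $|Q|=J^{-2d}(\det\Sigma_l)^{1/2}$. By (A.1), it satisfies $\int_Qq_l\ge cJ^{-2d}$.

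*Step 1: every cell receives its share of points.* Let $Y_T$ be the number of points of stages $l,\dots,T$ in $Q$, and let
$$\Lambda_T=\sum_{k=l}^TN_k\int_Qq_k,\qquad Y_{l-1}=\Lambda_{l-1}=0.$$
Each $\Lambda_k$ is known before stage $k$ is sampled. Therefore
$$\zeta_T=\sum_{k=l}^T\frac{(Y_k-Y_{k-1})-(\Lambda_k-\Lambda_{k-1})}{\Lambda_k}$$
is a martingale. By (2.1), its conditional variances sum to at most
$$\Gamma\sum_{k\ge l}\frac{\Lambda_k-\Lambda_{k-1}}{\Lambda_k^2}\le\frac{2\Gamma}{\Lambda_l}\le\frac{cJ^{2d}}{N_l}.$$
Apply Doob's inequality and take a union bound over the cells. With probability at least $1-cJ^{3d}/N_l$, every cell has $\sup_T|\zeta_T|\le1/4$. Summation by parts gives
$$Y_T-\Lambda_T=\Lambda_T\zeta_T-\sum_{k=l}^{T-1}(\Lambda_{k+1}-\Lambda_k)\zeta_k,$$
so on this event
$$Y_T\ge\Lambda_T/2\quad\text{for all cells and all }T\ge l.\tag{A.2}$$
For large $l$ we have $J^{3d}/N_l\le l^{-2}$. By the Borel–Cantelli lemma, (A.2) holds almost surely for all large $l$. The rest of the proof is deterministic.

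*Step 2: each proposal is irregular only near one hyperplane.* Call a cell *clear* of a hyperplane if its distance from it, in the coordinates $v$, is at least $\sqrt d/J$. The cells that are not clear lie in a slab of width $4\sqrt d/J$. The unit normal of the slab has a coordinate of modulus at least $1/\sqrt d$, so these cells make up a fraction at most $4d/J$ of all cells.

Fix any stage $k\ge0$. In the coordinates $v$,
$$r(v):=|L_k^{-1}(x-\mu_k)|=|R(v-v_0)|$$
for an invertible matrix $R$ and a point $v_0$. Let $e_0$ be a unit right singular vector for the largest singular value of $R$. Let $\Pi_k$ be the hyperplane through $v_0$ orthogonal to $e_0$. Then
$$r(v)\ge\|R\|\operatorname{dist}(v,\Pi_k).$$
If $v$ and $v'$ lie in a cell clear of $\Pi_k$, it follows that
$$r(v')\le r(v)+\|R\|\sqrt d/J\le2r(v).$$
By the form of the $t$ density, $\sup_Qq_k\le2^{\nu+d}\inf_Qq_k$ on such a cell. This bound does not depend on $\theta_k$.

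*Step 3: one cell suffices.* Fix $T\in[l,l^M]$, a unit vector $e$ and $s\in\mathbb R$. For $l>8d$ we have $(T+2)\,4d/J<1$. So some cell $Q$ is clear of $\Pi_0,\dots,\Pi_T$ and of the hyperplane $\{e\cdot x=s\}$. By Step 2,
$$\sup_QS_T\le\frac{2^{\nu+d}}{|Q|}\int_QS_T\le\frac{2^{\nu+d}(n_{l-1}+\Lambda_T)}{|Q|}.$$
For large $l$, monotonicity of the batch sizes gives $n_{l-1}\le lN_l\le c\,lJ^{2d}\Lambda_T$. Together with (A.2), this yields
$$\rho_T(Q)\ge\frac{Y_T\inf_Q\gamma}{\sup_QS_T}\ge\frac{c\,|Q|\inf_Q\gamma}{lJ^{2d}}\ge\frac{c\,\sigma_l^d\inf_{\mathcal P_l}\gamma}{lJ^{4d}}.$$
As a function of $v$, the quantity $e\cdot x-s$ has gradient of length at least $\sigma_l/J$. Hence $|e\cdot x-s|\ge\sigma_lJ^{-2}$ on $Q$, and
$$\int(e\cdot x-s)^2\,d\rho_T\ge\sigma_l^2J^{-4}\rho_T(Q).$$
Also $\hat I_T(1)\ge\rho_T(Q)$. Since $cJ/l\ge1$ for large $l$, the lemma follows. ∎

The second lemma goes in the other direction, bounding the next proposal in terms of $\lambda_T$. Let $V=\gamma^{-1/2}=e^{U/2}$, and put
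$$\Xi=\sum_{k\ge0}\frac1{(k+1)^2N_k}\sum_i\frac{\gamma(X_{k,i})^{1/2}}{q_k(X_{k,i})}.$$
The $k$th term has mean $(k+1)^{-2}\int\gamma^{1/2}$, so $\Xi<\infty$ almost surely. Since $S_T\ge N_kq_k$ for $k\le T$, we have $\hat I_T(V)\le\Xi\,(T+1)^2$. Define the nondecreasing sequence
$$y_T=y_*+\log(T+1)+\max_{k\le T}\log_+(1/\lambda_k),\qquad y_*=\max\{1,K/2,\log(1/\kappa),\log\Xi\}.$$
It is used only in pathwise estimates, so its dependence on the future through $\Xi$ does no harm.

**Lemma A.2.** *Let $1\le l\le T+1$ and $y=y_T$. Then*
$$\sigma_l^2\ge e^{-4y},\qquad|\mu_l|^2+\operatorname{tr}\Sigma_l\le c\,y^{2/\alpha},\qquad\sup_{\mathcal P_l}U\le8y+c\,y^p/J_l .$$

*Proof.* Put $k=l-1$. We have $\hat I_k(V)\le e^{2y-y_*}$ and $V\ge e^{-K/2}$. Therefore
$$e^{-y}\le\lambda_k\le\hat I_k(1)\le e^{2y},\qquad\hat R_k(V)\le e^{3y}.$$
The first claim follows from $\sigma_l^2\ge\kappa\lambda_k/\hat I_k(1)$.

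By Assumption 3.1, $|x|^2\le c\,y^{2/\alpha}$ on $\{U\le12y\}$. On the complement, $|x|^2\le cV^{1/2}\le c\,e^{-3y}V$. Thus $\hat R_k(|x|^2)\le c\,y^{2/\alpha}$, which proves the second claim.

By Markov's inequality, the points with $U>8y$ carry at most a fraction $e^{-y}<1/2$ of the weight. So some point satisfying (A.1) has $U\le8y$, and hence $U(x_l)\le8y$. On the convex set $\mathcal P_l$ we have $|x|\le c\,y^{1/\alpha}$, and therefore $|\nabla U|\le c\,y^{\beta/\alpha}$. The diameter of $\mathcal P_l$ is at most $c\,y^{1/\alpha}/J_l$. This proves the third claim. ∎

*Proof of Theorem 3.2.* Combine Lemma A.1 with Lemma A.2, the latter taken at $T=l$. Almost surely, for all large $l$ and $l\le T\le l^M$,
$$\log(1/\lambda_T)\le(2d+12)\,y_l+c\,y_l^p/l+(4d+5)(M+1)\log l .$$
Since $\log(l^M+1)\le(M+1)\log l$, it follows that
$$y_{l^M}\le(2d+13)\,y_l+c\,y_l^p/l+(4d+6)(M+1)\log l .\tag{A.3}$$
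Choose $l_0\ge3$ beyond which (A.3) holds, and put $l_{j+1}=l_j^M$.

We first dispose of the nonlinear term. Since $y_l\ge\max(1,\log l)$ and $p\ge1$, inequality (A.3) implies $y_{l_{j+1}}\le c\,y_{l_j}^p$. Hence $\log y_{l_j}=O((j+1)p^j)$. On the other hand, $\log l_j=M^j\log l_0$ with $M>p$. Therefore $c\,y_{l_j}^p/l_j\le1$ for large $j$.

Now put $r_j=y_{l_j}/\log l_j$ and divide (A.3) by $\log l_{j+1}=M\log l_j$. Since $M\ge2(2d+13)$, we obtain
$$r_{j+1}\le r_j/2+4d+7$$
for large $j$. So $r_j\le8d+15$ eventually. For large $j$ and $l_j\le T\le l_{j+1}$, monotonicity gives
$$y_T\le y_{l_{j+1}}\le(8d+15)M\log l_j\le H\log T.$$
By Lemma A.2, almost surely, for all large $T$,
$$\theta_0,\dots,\theta_T\in\Theta_{B_T},\qquad B_T=T^{4H}.\tag{A.4}$$

The bound $B_T$ is deterministic, so (3.2) applies. For $f\in\mathcal F$ and large $T$,
$$\mathbb P\bigl(E_{B_T,T}\cap\{|\hat I_T(f)-I(f)|>1/T\}\bigr)\le\Gamma\|f\|^2\,T^{4HC_0+2-A}=\Gamma\|f\|^2\,T^{-2}.$$
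By the Borel–Cantelli lemma and (A.4), $\hat I_T(f)\to I(f)$ almost surely. Taking for $f$ the monomials of degree at most two, and using (2.3), we conclude that $\theta_T\to\theta_*$ almost surely. ∎
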